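\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\epsilon}

\begin{document}
\title{Does running make large neutrino mixing more probable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the fraction of high scale mixing matrices that radiative
corrections carry into a given region at the low scale. For any number of
Majorana neutrinos whose levels cannot cross, this fraction is exactly
independent of the masses once the labels of the mass eigenstates are ignored,
and we obtain it in closed form. The enhancement due to near degeneracy thus
cancels to all orders. With three flavours and $\tau$ dominance it follows that
large mixing of $\nu_\tau$ never becomes more probable. With two flavours we
prove this for all masses and all sizes of the correction.
\end{abstract}
\maketitle

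Oscillation experiments find two large mixing angles in the lepton sector
\cite{nufit}, whereas all quark mixing angles are small. One proposed
explanation is radiative magnification. The running of the mixing between two
nearly degenerate neutrinos is enhanced by $m^2/\Delta m^2$, so a small angle
at a high scale can become maximal at the weak scale \cite{balaji,mpr}. However,
the fixed points of the running do not describe the observed mixing
\cite{fixed}. For two flavours of equal CP parity, Dutta \cite{dutta} used the
approximate conservation of $\Delta m^2\sin2\theta$ to show, in examples, that a
given correction magnifies only a narrow range of angles. Casas, Espinosa and
Navarro \cite{cen} treated three flavours with CP conserved, and found that
magnification by a given factor requires a tuning by the same factor. The role
of the CP phases was worked out in \cite{antusch}. These studies follow
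individual trajectories. The evolution of a whole distribution was studied
numerically by Brdar, K\"onig and Kopp \cite{brdar}, who found that random
seesaw models drift towards smaller angles. Recently the attractor at small
mixing has been used to bound the mass of Dirac neutrinos \cite{buccio}. We know
of no exact result on how much of the space of mixing matrices ends up at large
mixing. Here we obtain one for any number of flavours, with CP phases and with
no expansion in the correction or in the mass differences. It holds when the
levels cannot cross. We then treat level crossing, completely for two flavours
and in part for three.

Let $M=UDU^T$, with $D={\rm diag}(m_1,\dots,m_n)$ and $m_i\ne0$, be the mass
matrix of $n$ Majorana neutrinos at a high scale $\Lambda$. We keep $D$ fixed
and distribute $U$ according to the normalised Haar measure $dU$, the only
measure that prefers no basis \cite{anarchy}. Two cases, labelled by $b$, can be
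handled together. For $b=2$ we take $U\in U(n)$ and $m_i>0$, so that all CP
phases are included. For $b=1$ CP is conserved, $U\in O(n)$, and the sign of
$m_i$ is the CP parity. Up to an overall factor, the one loop evolution to the
low scale gives \cite{review}
\be
M'=KMK^T=U'D'U'^T . \label{run}
\ee
In the SM and the MSSM, $K$ is diagonal. We allow any positive matrix $K$ (real
for $b=1$) that does not depend on $U$, and normalise it to $\det K=1$. If
$\kappa_\pm$ are its largest and smallest eigenvalues, the size of the
correction is
\[
\eps=\ln(\kappa_+/\kappa_-).
\]
By the min--max principle each ordered mass of $M'$ lies between $\kappa_-^2$
and $\kappa_+^2$ times the corresponding mass of $M$ \cite{horn}. Hence the
levels cannot cross if
\be
|\ln(m_i/m_j)|>2\eps\qquad\mbox{for all $i\ne j$ with $m_im_j>0$.} \label{gap}
\ee
This does not mean that the running is weak. For two flavours with $b=1$, masses
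$e^{\pm r}$ and diagonal $K$, maximal mixing means equal diagonal entries of
$M'$. This requires $\tanh\eps=\tanh r\,|\cos2\theta|$, which is the exact form
of the resonance condition of \cite{balaji,dutta}. For $\sin2\theta\neq0$ it
implies $\eps<r$, so the resonance always occurs inside the region (\ref{gap}).

We call a measurable set $E$ of mixing matrices \emph{label free} if it is
unchanged by permutations and rephasings of the columns. Conditions on
$\sin^22\theta$, on the averaged oscillation probabilities
$\sum_i|U_{\alpha i}|^2|U_{\beta i}|^2$ or on the modulus of the Jarlskog
invariant define such sets. For a matrix $Q$, write $Q_{IJ}$ for the minor with
rows $I$ and columns $J$. For a permutation $\pi$, write $Q_{\pi,k}$ for the
principal minor on $\{\pi(1),\dots,\pi(k)\}$. Our main result is the following.
\emph{For every spectrum satisfying (\ref{gap}) and every label free set $E$,}
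\be
\Pr(U'\in E)=\int_E f(U')\,dU',\qquad
f(U')=\frac1{n!}\sum_\pi\prod_{k=1}^{n-1}Q_{\pi,k}^{-b},\qquad
Q=U'^\dagger K^{-2}U' . \label{main}
\ee
The masses do not appear on the right. A nearly degenerate spectrum, for which
individual angles change by as much as $45^\circ$, gives the same probabilities
as a strongly hierarchical one.

To prove this we fix $U'$ and ask which low scale masses are compatible with
$D$. Let $c_k$, $k=1,\dots,n$, be the elementary symmetric functions of the
$m_i^b$. Put $G=K^{-1}U'$ and $X={\rm diag}(x_1,\dots,x_n)$ with real $x_i$. The
low scale matrix $U'XU'^T$ comes from $M=GXG^T$. By the Cauchy--Binet formula,
applied to $M$ for $b=1$ and to $MM^\dagger$ for $b=2$, this matrix has the
spectrum $D$ precisely when
\be
P_k(x)=c_k\quad(k=1,\dots,n),\qquad
P_k(x)=\begin{cases}
\sum_{|I|=k}Q_{II}\,x_I & (b=1),\\[2pt]
\sum_{|I|=|J|=k}Q_{IJ}^2\,x_Ix_J & (b=2),
\end{cases} \label{sys}
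\ee
where $x_I=\prod_{i\in I}x_i$. Each $P_k$ is a real homogeneous polynomial of
degree $bk$. Let $J(x)=\det(\partial P_k/\partial x_i)$, and let $J_0$ be the
same determinant for $Q=1$, so that
\[
|J_0(x)|=b^n\prod_i|x_i|^{b-1}\prod_{i<j}|x_i^b-x_j^b| .
\]
The flat measure on symmetric matrices is a constant times
$|J_0(m)|\,dm\,dU=dc\,dU$ \cite{anarchy}. The map (\ref{run}) preserves this
measure because $\det K=1$.

Let $W$ be the group of permutations of the $x_i$, together with their sign
changes if $b=2$. It has $N=b^nn!$ elements. Each of them can be compensated in
$U'XU'^T$ by permuting the columns of $U'$ and multiplying some of them by $i$,
which leaves $E$ unchanged. We may therefore integrate over all real $x$ and
divide by $N$. For any test function $\chi$,
\[
\int dc\,\chi(c)\Pr(U'\in E)=\frac1N\int_EdU'\int_{\mathbb R^n}dx\,
|J_0(x)|\,\chi(P(x)).
\]
The polynomial $J$ is not identically zero, as eq.~(\ref{hier}) below shows.
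Changing variables from $x$ to $P(x)$, we get for almost every spectrum
\be
\Pr(U'\in E)=\int_EdU'\;\frac1N\sum_{x\ {\rm real},\ P(x)=c}
\left|\frac{J_0(x)}{J(x)}\right| . \label{count}
\ee
So far we have not used (\ref{gap}).

Now assume (\ref{gap}). We first show that (\ref{sys}) has $N$ real solutions.
Order the $m_i$. The intervals $L_i=\{\lambda m_i:\kappa_-^2\le\lambda\le
\kappa_+^2\}$ are disjoint. For $x$ in the box $L=L_1\times\dots\times L_n$, let
$\mu_i(x)$ be the ordered masses of $GXG^T$. They are continuous in $x$, and
$x_i/\mu_i(x)\in[\kappa_-^2,\kappa_+^2]$. Thus
\[
x_i\mapsto m_i\,x_i/\mu_i(x)
\]
maps $L$ continuously into itself. By Brouwer's theorem it has a fixed point,
where $\mu_i(x)=m_i$. Repeating the argument with the columns of $U'$
transformed by each element of $W$ gives a solution in each of the $N$ disjoint
images of $L$. At all of them $J_0\ne0$.

There are no other solutions, real or complex. The spectra obeying (\ref{gap})
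fill an open set of values of $c$. By Sard's theorem this set contains a value
at which all real solutions have $J\neq0$, and are therefore isolated in
$\mathbb C^n$. An intersection of hypersurfaces in projective space has at most
as many irreducible components as the product of the degrees \cite{fulton}, and
here that product is $N$. For this $c$ there is thus no further solution, finite
or at infinity. The solutions at infinity are the nonzero solutions of $P(x)=0$,
which do not involve $c$. So B\'ezout's theorem gives exactly $N$ finite
solutions, counted with multiplicity, for every $c$. Throughout the region
(\ref{gap}) they must be the $N$ real solutions found above, and all of these
are simple.

This also fixes the signs in (\ref{count}). Replace $K$ by $K^t$ with
$0\le t\le1$. Condition (\ref{gap}) continues to hold, so the solutions stay
simple and vary continuously with $t$. Along each of them $J_0/J$ is finite and
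nonzero, and it equals 1 at $t=0$. Hence it is positive, and the modulus in
(\ref{count}) can be dropped.

We can now use the Euler--Jacobi theorem \cite{griffiths}. It states that if $p$
polynomials $F_1,\dots,F_p$ in $p$ complex variables have exactly
$\prod_k\deg F_k$ common zeros, all simple, then the sum of
$h/\det(\partial F)$ over these zeros vanishes for every polynomial $h$ with
$\deg h<\sum_k(\deg F_k-1)$. Let $c$ and $\tilde c$ belong to two spectra
obeying (\ref{gap}). Introduce one more variable $z$ and take
\[
F_k=P_k(x)-(1-z)c_k-z\tilde c_k\quad(k\le n),\qquad F_{n+1}=z(z-1).
\]
This system has $2N$ simple zeros, as required, and its Jacobian is
$(2z-1)J(x)$. The degree of $J_0$ is $\sum_{k\le n}(bk-1)$, so we may choose
$h=J_0$. The result is
\be
\sum_{P(x)=c}\frac{J_0(x)}{J(x)}=\sum_{P(x)=\tilde c}\frac{J_0(x)}{J(x)} .
\label{ej}
\ee

It remains to evaluate the right side for a convenient spectrum. Take
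$\tilde m_i=\lambda^i$ with $\lambda\to\infty$. Each solution then has
$|x_{\pi(1)}|\gg\dots\gg|x_{\pi(n)}|$ for some $\pi$, and each $\pi$ occurs
$b^n$ times. The dominant monomial of $P_k$ is $(Q_{\pi,k}\,x_I)^b$, with
$I=\{\pi(1),\dots,\pi(k)\}$ and $Q_{\pi,k}>0$. After division by this monomial,
$x_i\,\partial P_k/\partial x_i$ tends to $b$ for $i\in I$ and to 0 otherwise.
The limiting matrix is triangular up to the order of its columns. It is
invertible and the same as for $Q=1$. Since $\det Q=1$, we find
\be
J(x)/J_0(x)\to\prod_{k=1}^{n-1}Q_{\pi,k}^{\,b} . \label{hier}
\ee
Eqs.~(\ref{count})--(\ref{hier}) give (\ref{main}) for almost every spectrum
obeying (\ref{gap}). In this region $M'$ is never degenerate, so the average of
any continuous label free function of $U'$ is continuous in $D$. Hence
(\ref{main}) holds for all such spectra, and the proof is complete.

Several ingredients of this proof are classical. For $b=1$, eq.~(\ref{sys}) is
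the multiplicative inverse eigenvalue problem, for which fixed point arguments
and the count of $n!$ solutions are well known \cite{inverse}. Each term of $f$
is a Poisson kernel on the flag manifold \cite{furstenberg}. The cancellation
(\ref{ej}) is of the kind that underlies Newton's shell theorem and its
extensions by Arnold and Givental \cite{givental}. For $n=2$, $b=1$ and small
$r$ and $\eps$ it is elementary. The traceless part of $M$ lies on a circle, and
the correction moves the origin to another interior point. Two chords through an
interior point cut off a pair of opposite arcs whose total length depends only
on the angle between the chords.

Let us apply (\ref{main}) to three flavours with CP phases, taking
$K^{-2}={\rm diag}(q_e,q_\mu,q_\tau)$. The $2\times2$ principal minors of $Q$
are the diagonal entries of $Q^{-1}$, so
\be
f=\frac16\sum_{i\ne j}\Big(\sum_\alpha q_\alpha|U'_{\alpha i}|^2\Big)^{-2}
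\Big(\sum_\alpha q_\alpha^{-1}|U'_{\alpha j}|^2\Big)^{-2} . \label{f3}
\ee
Each term is the exponential of a convex function of the doubly stochastic
matrix $|U'_{\alpha i}|^2$, so $f$ is convex in this matrix. It is also
symmetric in the columns. Averaging over column permutations shows that $f$ is
smallest at trimaximal mixing, where it equals
$(9/\sum q_\alpha\sum q_\alpha^{-1})^2$. A doubly stochastic matrix is an
average of permutation matrices, so $f$ is largest at zero mixing, where it
equals $\frac16\sum_{\alpha\neq\beta}q_\alpha^2/q_\beta^2$. Using
$q_{\max}/q_{\min}=e^{2\eps}$, and Kantorovich's inequality
$\sum q_\alpha\sum q_\alpha^{-1}\le9\cosh^2\eps$, we obtain for every label
free $E$ of positive measure
\be
\frac1{\cosh^4\eps}\le\frac{\Pr(U'\in E)}{\Pr(U\in E)}\le\cosh4\eps .
\label{ratio}
\ee
The probabilities change only at order $\eps^2$, with no factor of
$m^2/\Delta m^2$. A set which does depend on the labels, such as the
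experimentally allowed box in $\theta_{12},\theta_{23},\theta_{13}$ and
$\delta_{CP}$, is contained in the union of its six relabellings. Its
probability can therefore grow by at most a factor $6\cosh4\eps$.

When the $\tau$ Yukawa coupling dominates, $K\propto{\rm diag}(1,1,e^{\pm\eps})$
and we can also fix the sign of the change. Now $f$ depends only on the weights
$w_i=|U'_{\tau i}|^2$, and expanding (\ref{f3}) gives
$f=1+\frac{32}{3}\eps^2(\sum_iw_i^2-\frac12)+O(\eps^3)$. Put $\xi=\max_iw_i$ and
$\zeta=1-\min_iw_i$. We say that a condition on $(\xi,\zeta)$ defines a
\emph{large mixing set} if it remains true when $\xi$ and $\zeta$ are lowered.
Examples are $\min_iw_i\ge t$, $\max_iw_i\le t$ and $\sum_iw_i^2\le t$.
\emph{Under (\ref{gap}), every large mixing set satisfies}
\be
\Pr(U'\in E)\le\Pr(U\in E). \label{tau}
\ee
Indeed, $f$ is symmetric and convex in $w$, and is therefore nondecreasing in
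$\xi$ and $\zeta$ \cite{marshall}. Under the Haar measure $w$ is uniform on the
simplex. At fixed $\xi$ the variable $\zeta$ is then uniform between
$(1+\xi)/2$ and $\min(1,2\xi)$, so that
\[
\zeta=(1-t)\,\frac{1+\xi}2+t\min(1,2\xi),
\]
with $t$ uniform on $[0,1]$ and independent of $\xi$. Thus $f$ is a
nondecreasing function of the independent variables $\xi$ and $t$, while the
indicator of $E$ is a nonincreasing one. Such functions are negatively
correlated \cite{harris}. Since $f$ has mean 1, this is (\ref{tau}).

We now drop condition (\ref{gap}), beginning with two flavours. Let
$K^{-2}={\rm diag}(e^{\eps},e^{-\eps})$ with $\eps>0$, and put $C=\cosh\eps$ and
$S=\sinh\eps$. Opposite CP parities always satisfy (\ref{gap}), so we take the
masses to be $e^{\pm r}$ with $r\ge0$. We have $Q=C+S\,\vec v\cdot\vec\sigma$,
where $v_3=\cos2\theta'$. Under $dU'$ the vector $\vec v$ is uniform on the unit
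sphere for $b=2$, and on the circle $v_2=0$ for $b=1$. Write the diagonal
entries of $Q$ as $Re^{\pm s}$. Then
\[
R\cosh s=C,\qquad R\sinh s=Sv_3,\qquad R^2=1+S^2(v_1^2+v_2^2),
\]
and the density in (\ref{main}) is $f=R^{-b}\cosh bs$.

The second equation of (\ref{sys}) is $(x_1x_2)^b=1$. For $b=2$ the overall sign
of $x$ is immaterial, and changing the sign of $x_1x_2$ amounts to exchanging
$v_1$ and $v_2$, which does not affect $\theta'$. So it suffices to take
$x=(e^y,e^{-y})$ and $N=2$ in (\ref{count}). Then
\[
P_1=2R^b\cosh b(y+s)+2(b-1)S^2(v_1^2-v_2^2),
\]
and for either value of $b$ the equation $P_1=2\cosh br$ has the solutions
$y=-s\pm u$, where
\be
R^2\sinh^2u=\sinh^2r-S^2v_1^2,\qquad u\ge0. \label{u}
\ee
At these solutions $|J_0/J|=|\sinh by|/(R^b\sinh bu)$. Averaging the two, we
find that the true density is
\be
F=\begin{cases}
R^{-b}\max\{\cosh bs,\ |\sinh bs|\coth bu\} & (S|v_1|<\sinh r),\\
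0 & (S|v_1|>\sinh r).
\end{cases} \label{F}
\ee

Compare $F$ with $f$ on a circle of fixed $v_2$, with $v_1=\rho\sin\phi$,
$v_3=\rho\cos\phi$ and, by symmetry, $0\le\phi\le\pi/2$. If $S\rho\le\sinh r$,
eq.~(\ref{u}) gives $u\ge|s|$ and so $F=f$. If $S\rho>\sinh r$, then $F=0$ below
a certain value of $v_3$ and $F\ge f$ above it. Nevertheless $F$ and $f$ have
the same integral over $\phi$. For $b=1$ there is only one circle, and this
follows from normalisation. For $b=2$ we use
\[
{\cal I}(a,h)\equiv\int_0^{\pi/2}
\frac{a^2+h^2\cos^2\omega}{(a^2-h^2\cos^2\omega)^2}\,d\omega
=\frac{\pi a}{2(a^2-h^2)^{3/2}} .
\]
The integral of $f$ is ${\cal I}(C,S\rho)$. For $F$ put $h=\sinh r$,
$a^2=\cosh^2r+S^2v_2^2$ and $Sv_1=h\sin\omega$. Then $R\sinh u=h\cos\omega$,
$R\cosh u=a$ and $d\phi=h\cos\omega\,d\omega/(Sv_3)$. Since now $u<s$, the
second entry in (\ref{F}) applies, and
\[
F\,d\phi=\frac Ca\,
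\frac{a^2+h^2\cos^2\omega}{(a^2-h^2\cos^2\omega)^2}\,d\omega .
\]
The integral of $F$ is $(C/a)\,{\cal I}(a,h)$. This equals ${\cal I}(C,S\rho)$,
because $a^2-h^2=C^2-S^2\rho^2$.

Thus on every circle, level crossing can only move probability from smaller to
larger $|\cos2\theta'|$. The probability of a window around maximal mixing is at
most the integral of $f$ over that window, which is elementary. \emph{For all
masses, all $\eps>0$ and $0<\delta<\pi/4$,}
\be
\Pr\big(|\cos2\theta'|\le\sin2\delta\big)\le
\begin{cases}
\dfrac2\pi\arctan\dfrac{\tan2\delta}{\cosh\eps} & (b=1),\\[10pt]
\dfrac{\sin2\delta}{1+\sinh^2\eps\,\cos^22\delta} & (b=2).
\end{cases} \label{two}
\ee
We derived this for almost every $r$. It extends to every $r\geq0$ because $M'$
is almost surely nondegenerate, so that its distribution of $\theta'$ is weakly
continuous in $r$. The bounds are equalities under (\ref{gap}). For almost every
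$r<\eps$ the argument gives strict inequality, so for $n=2$ the constant in
(\ref{gap}) cannot be lowered.

The window in (\ref{two}) is $45^\circ\pm\delta$, and both bounds lie below its
initial probability, which is $4\delta/\pi$ for $b=1$ and $\sin2\delta$ for
$b=2$. In the CP conserving setting of \cite{dutta}, for example, the high scale
angles between $0^\circ$ and $90^\circ$ that end up between $40^\circ$ and
$50^\circ$ have a total width of less than $10^\circ$. This is true whatever the
high scale masses and the correction are. Running always removes more angles
from the window than it brings in.

Eq.~(\ref{two}) also controls three flavours when only the solar pair is
resonant. Let $K={\rm diag}(1,1,e^{\pm\eps})$, omitting the normalisation. Let
the pair have masses $e^{\mp r}$, and fix the third mass at a value other than
1. \emph{If $\eps$ and $r$ tend to zero in any way, every closed large mixing
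set satisfies}
\be
\limsup\,\Pr(U'\in E)\le\Pr(U\in E). \label{solar}
\ee
To see this, pass to a subsequence on which
$(r,\eps)/(r+\eps)\to(\bar r,\bar\eps)$. Write $U=V(O\oplus1)$, with $V\in U(3)$
and $O\in O(2)$ independent and Haar distributed. Let $B$ be the real
$2\times2$ matrix $B_{ij}={\rm Re}(V_{\tau i}^*V_{\tau j})$. The block of
$V^\dagger M'M'^\dagger V$ belonging to the pair is
\[
1+2(r+\eps)\big[-\bar r\,O\sigma_3O^T\pm2\bar\eps B+o(1)\big],
\]
and its coupling to the third state is $O(\eps)$. The limit of the bracket is
real and almost surely nondegenerate. By degenerate perturbation theory its
eigenvectors $o_i$ give the limiting weights $w_i=o_i^TBo_i$ for $i=1,2$. At
fixed $V$ the sum $w_1+w_2$ is therefore unchanged, while $|w_1-w_2|$ is a fixed
multiple of $|\cos2\theta'|$, with $\theta'$ measured from the axes of $B$. The
same bracket is the first order term of the two flavour problem with $b=1$ and
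$K=e^{\pm\eps B}$. So by (\ref{two}), $|w_1-w_2|$ is no more likely to lie below
any given value than it was at $\Lambda$. At fixed $V$ this is just the kind of
condition that $E$ imposes. Averaging over $V$ gives (\ref{solar}).

When all three states are resonant we have not been able to prove (\ref{tau}).
A weaker statement, that no mixing matrix attracts the bulk of the initial
conditions, does hold for every spectrum. Take $b=2$, $n\ge3$ and any $U_0$.
\emph{The fraction of matrices $U$ for which $U'$ lies within Frobenius distance
$\eta$ of $U_0$, up to phases and labels, is at most}
\be
A_n\,(\eta+\eps)^{(n-1)(n-2)/2}, \label{attr}
\ee
\emph{where $A_n$ depends only on $n$.} This is so even if $K$, of size at most
$\eps$, is tuned separately for each $U$.

The reason is that $\Sigma=UU^T$ is the unitary factor in the polar
decomposition $M=H\Sigma$, and this factor is stable under multiplicative
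perturbations \cite{li}. Explicitly, along the path $K^t$ the matrix
$\Omega=\dot\Sigma\Sigma^\dagger$ obeys
\[
H\Omega+\Omega H=YH-HY,\qquad Y=\ln K-\Sigma(\ln K)^T\Sigma^\dagger .
\]
In the eigenbasis of $H$ this reads $\Omega_{ij}=Y_{ij}(m_j-m_i)/(m_j+m_i)$. The
operator norm of $Y$ is at most $\eps$, so
$\|\Sigma'-\Sigma\|\le\sqrt n\,\eps$. If $U'$ is within $\eta$ of $U_0$ in the
above sense, $\Sigma$ is then within $2\eta+\sqrt n\,\eps$ of a matrix
$TU_0\Phi U_0^TT$, with $T$ and $\Phi$ diagonal and unitary. These matrices form
the image of a torus of dimension $2n-1$ under a map whose Lipschitz constant
depends only on $n$. The admissible $\Sigma$ are therefore covered by
$O((\eta+\eps)^{1-2n})$ balls of radius $O(\eta+\eps)$. But $\Sigma$ is
uniformly distributed over the symmetric unitary matrices, a manifold of
dimension $n(n+1)/2$. Adding the measures of the balls gives (\ref{attr}).

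Finally we ask which of these cases is realised. In the leading logarithmic
approximation with $\Lambda=10^{14}$~GeV, the equations of \cite{antusch} give
$\eps\simeq2.7\times10^{-5}$ in the SM and
$\eps\simeq1.8\times10^{-5}(1+\tan^2\beta)$ in the MSSM. Mass ratios change by
at most $e^{2\eps}$. So any high scale spectrum that can produce low scale
ratios larger than $e^{4\eps}$ satisfies (\ref{gap}). With
$\Delta m^2_{21}=7.5\times10^{-5}\,{\rm eV}^2$, this covers the SM for $m_1$ up
to nearly $0.6$~eV, beyond the KATRIN limit of $0.45$~eV \cite{katrin}. At that
limit the parameter $\eps m^2/\Delta m^2_{21}$, which governs the running of the
solar angle, is about $0.07$. Yet by (\ref{ratio}) no label free probability
changes by as much as one part in $10^8$. In the MSSM with $\sum m_i<0.12$~eV
\cite{planck}, the condition holds for $\tan\beta\lesssim23$ with normal
ordering and for $\tan\beta\lesssim14$ with inverted ordering. At larger
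$\tan\beta$ only the solar pair can cross, which is the situation described by
(\ref{solar}).

Our probabilities refer to fixed high scale masses, and can be averaged over any
distribution of masses that is independent of $U$. They are not conditioned on
the low scale splittings, which were held fixed in \cite{dutta}. We have also
assumed the form (\ref{run}). This leaves out two loop vertex terms and the
K\"ahler potential operators of \cite{cen}. Apart from (\ref{attr}), the results
also leave out corrections that are correlated with $U$, such as the running
between seesaw thresholds included in \cite{brdar}.

In summary, as long as levels cannot cross, near degeneracy only redistributes
the mixing matrices. Their distribution up to labels is given by (\ref{main})
for any number of flavours, and is the same as for a hierarchical spectrum.
Large mixing then becomes no more probable than it was at the high scale. This
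conclusion survives level crossing exactly for two flavours, and asymptotically
for a resonant solar pair. Radiative corrections can magnify a selected angle,
but in all these cases they do so by taking at least as many other initial
conditions away from large mixing.

\begin{thebibliography}{99}
\bibitem{nufit} I. Esteban et al., JHEP {\bf 12} (2024) 216.
\bibitem{balaji} K. R. S. Balaji, A. S. Dighe, R. N. Mohapatra and M. K. Parida,
Phys. Rev. Lett. {\bf 84}, 5034 (2000).
\bibitem{mpr} R. N. Mohapatra, M. K. Parida and G. Rajasekaran, hep-ph/0301234.
\bibitem{fixed} P. H. Chankowski, W. Kr\'olikowski and S. Pokorski, Phys. Lett.
B {\bf 473}, 109 (2000); J. A. Casas, J. R. Espinosa, A. Ibarra and I. Navarro,
hep-ph/9910420.
\bibitem{dutta} G. Dutta, \emph{Can radiative correction cause large neutrino
mixing?}, arXiv preprint (February 2002).
\bibitem{cen} J. A. Casas, J. R. Espinosa and I. Navarro, hep-ph/0306243.
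\bibitem{antusch} S. Antusch, J. Kersten, M. Lindner and M. Ratz,
hep-ph/0305273.
\bibitem{brdar} V. Brdar, M. K\"onig and J. Kopp, arXiv:1511.06371.
\bibitem{buccio} D. Buccio, A. Eichhorn, Z. Gyftopoulos and A. Held,
arXiv:2612.18654.
\bibitem{anarchy} L. J. Hall, H. Murayama and N. Weiner, Phys. Rev. Lett.
{\bf 84}, 2572 (2000); N. Haba and H. Murayama, hep-ph/0009174.
\bibitem{review} P. H. Chankowski and S. Pokorski, hep-ph/0110249.
\bibitem{horn} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis} (Cambridge
University Press), Sec.~4.5.
\bibitem{fulton} W. Fulton, \emph{Intersection Theory} (Springer),
Example 12.3.1.
\bibitem{griffiths} P. Griffiths and J. Harris, \emph{Principles of Algebraic
Geometry} (Wiley), Chap.~5.
\bibitem{inverse} K. P. Hadeler, Linear Algebra Appl. {\bf 2}, 65 (1969);
S. Friedland, Linear Algebra Appl. {\bf 12}, 127 (1975).
\bibitem{furstenberg} H. Furstenberg, Ann. Math. {\bf 77}, 335 (1963).
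\bibitem{givental} A. B. Givental, Usp. Mat. Nauk {\bf 39}, no.~5, 253 (1984),
and the work of V. I. Arnold cited there.
\bibitem{marshall} A. W. Marshall and I. Olkin, \emph{Inequalities: Theory of
Majorization and Its Applications} (Academic Press), Chap.~3.
\bibitem{harris} T. E. Harris, Proc. Cambridge Philos. Soc. {\bf 56}, 13 (1960).
\bibitem{li} R.-C. Li, BIT {\bf 37}, 67 (1997).
\bibitem{katrin} KATRIN Collaboration, Science {\bf 388}, 180 (2025).
\bibitem{planck} Planck Collaboration, Astron. Astrophys. {\bf 641}, A6 (2020).
\end{thebibliography}
\end{document}
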